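\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rt}{\tilde{\rho}}
\newcommand{\slC}{\mathrm{SL}_2(\C)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title[Skein algebras and localized quantum tori]{An elementary proof of the embedding of skein algebras into localized quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Detcherry and Santharoubane that the Kauffman bracket skein algebra of a surface, closed or not, embeds into a localized quantum torus through its action on a handlebody. Two local computations with the Kauffman relations replace the fusion calculus and the semiclassical analysis of the original argument. We then identify a further localization of the torus with an extension of scalars of the skein algebra. Their extension and unicity theorems for representations at roots of unity follow, with no relation between generators to verify.
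\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a compact connected oriented surface of negative Euler characteristic. Its skein algebra $S(\Sigma)$ is spanned over $\Z[A^{\pm1}]$ by framed links in $\Sigma\times[0,1]$ modulo the Kauffman relations, the product $zz'$ being $z$ placed above $z'$. It deforms the ring of functions on the $\slC$-character variety of $\Sigma$ \cite{Bul97,PS00}. When $\Sigma$ has punctures, the quantum trace of Bonahon and Wong \cite{BW11} embeds it into a quantum torus. Detcherry and Santharoubane \cite{DS} found a counterpart which starts from a pants decomposition, and so also covers closed surfaces. The purpose of this paper is to simplify the proofs of their results.

Fix a pants decomposition $\cP=\{\alpha_1,\dots,\alpha_{n+b}\}$ whose last $b$ curves are those parallel to the boundary, and put $U(x)=x-x^{-1}$. Let $\cR$ be the ring obtained from $\Z[A^{\pm1},Q_1^{\pm1},\dots,Q_{n+b}^{\pm1}]$ by inverting $U(A^sQ_j^2)$ for all $s\in\Z$ and $j\le n$. (The last $b$ variables are called $C_1,\dots,C_b$ in \cite{DS}.) The \textit{localized quantum torus} is
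$$\cA(\cP)=\bigoplus_{k\in\Z^n}E^k\cR,\qquad E^kE^l=E^{k+l},\qquad fE^k=E^kf^{(k)},$$
where $f^{(k)}$ is obtained from $f\in\cR$ by substituting $A^{k_j}Q_j$ for $Q_j$. Throughout, vectors of $\Z^n$ are extended by $k_j=0$ for $j>n$. We set
$$\lambda_j=-A^2Q_j^2-A^{-2}Q_j^{-2}.$$

Cap off $\partial\Sigma$ with disks, and let $H$ be a handlebody bounded by the resulting surface in which the $\alpha_j$ bound disks. The algebra $S(\Sigma)$ acts on the skein module $S(H,\Q(A))$. If $b>0$, this module is the direct sum of the relative skein modules with one colored point in each cap, over all choices of colors.

\begin{theorem}[{\cite[Theorem 1.1]{DS}}]\label{thm:embedding}
There is an embedding of $\Z[A^{\pm1}]$-algebras $\sigma:S(\Sigma)\to\cA(\cP)$ which factors through the action of $S(\Sigma)$ on $S(H,\Q(A))$ and satisfies $\sigma(\alpha_j)=\lambda_j$ for all $j$.
\end{theorem}

Our map $\sigma$ is the one of \cite{DS}: it records the matrix coefficients of the action in the basis of colored graphs. As in that paper, injectivity is read off from the highest coefficient. The work lies in showing that the coefficients belong to $\cR$ and that the highest one is not zero. In \cite{DS}, the first fact is obtained by reducing every Dehn--Thurston pattern with the fusion rules of \cite{MV94}. The second is deduced from the asymptotics of TQFT curve operators \cite{Det16} and from a result on Fourier coefficients of trace functions on the $\mathrm{SU}(2)$ moduli space \cite{CM12}.

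Our proof of Theorem \ref{thm:embedding} uses none of these tools. We compute the highest coefficient as an explicit product, by smoothing two crossings. The other coefficients are never computed: after multiplication by a suitable multicurve, each of them becomes the highest coefficient of another operator. This reduction comes from the Chinese remainder theorem, applied to the twists of single strands around a pants curve.

The second result of \cite{DS} concerns roots of unity. Let $\xi$ be a primitive $2p$-th root of unity with $p\ge3$ odd; a subscript $\xi$ denotes the specialization $A=\xi$ over $\C$. Let $T_p$ be the polynomial with $T_p(x+x^{-1})=x^p+x^{-p}$. Bonahon and Wong \cite{BW16} proved that $T_p(\gamma)$ is central in $S_\xi(\Sigma)$ for every simple closed curve $\gamma$. They also proved that every finite dimensional irreducible representation $\rho$ has a \textit{classical shadow} $r:\pi_1(\Sigma)\to\slC$, for which $T_p(\rho(\gamma))=-\Tr r(\gamma)$.

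Let $\Gamma$ be the graph dual to $\cP$, its $j$-th edge crossing $\alpha_j$. We call $(u,v,w)$ a \textit{vertex} if the edges $u,v,w$ meet at a trivalent vertex, and we put
$$\Lambda=\{k\in\Z^n \mid k_u+k_v+k_w \text{ is even for every vertex } (u,v,w)\}.$$
Let $\cR^0\subset\cR$ be the ring fixed by the substitutions $(Q_j)_j\mapsto((-1)^{k_j}Q_j)_j$ for $k\in\Lambda$, and let $\cA^0=\bigoplus_{k\in\Lambda}E^k\cR^0$. For the planar ``sausage'' graph used in \cite{DS}, this is the algebra denoted there by $\cA(\Gamma)^0$.

\begin{theorem}[{\cite[Theorem 1.3]{DS} for the sausage graph}]\label{thm:lift}
Assume that $b\le1$ and that $\sigma$ is built from a planar thickening of $\Gamma$. Then $\sigma$ takes values in $\cA^0$. Let $\rho:S_\xi(\Sigma)\to\End(V)$ be a finite dimensional irreducible representation whose classical shadow $r$ satisfies
\begin{align}
2+\sum_{j=u,v,w}\Tr r(\alpha_j^2)&\neq\prod_{j=u,v,w}\Tr r(\alpha_j)&&\text{for every vertex }(u,v,w),\label{eq:G1}\\
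\Tr r(\alpha_j)&\neq\pm2&&\text{for every } j\le n.\label{eq:G2}
\end{align}
Then $\rho=\rt\circ\sigma_\xi$ for some representation $\rt:\cA^0_\xi\to\End(V)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{DS}}]\label{cor:unicity}
Such a representation $\rho$ has dimension $p^n=p^{3g-3+b}$, where $g$ is the genus. Up to isomorphism, it is determined by $r$ and, if $b=1$, by the scalar by which the boundary curve acts.
\end{corollary}

Unicity for a generic shadow was first established by Frohman, Kania-Bartoszynska and L\^e \cite{FKL19}. In \cite{DS}, the map $\rt$ is defined on generators, and each relation between them is checked by a separate skein computation. Here $\rt$ comes from the universal property of a tensor product.

Several ingredients have antecedents. The closest is L\^e's proof \cite{Le21} that the action on the handlebody is faithful when $\Sigma$ is closed. He computes the highest term for multicurves whose intersection numbers satisfy the triangle inequalities, and reduces to this case through the theorem of Przytycki and Sikora \cite{PS19} that the graded skein algebra is a domain. Lemma \ref{lem:leading} extends his computation to all multicurves, which makes that theorem unnecessary. Highest terms of products of arbitrary multicurves are studied in \cite{BKL25}. The multicurve $\Omega$ of Section \ref{sec:proof} appears in \cite{PS19,Le21}, where it serves to enforce the triangle inequalities. The twists in Lemma \ref{lem:annulus} are the Jucys--Murphy elements of the affine Temperley--Lieb algebra (see \cite{HMR09}), and we diagonalize them in the manner of Okounkov and Vershik \cite{OV96}. Finally, the recurrence \eqref{eq:twist} is used in \cite[Lemma 2.7]{DS}, and the reduction of twist coordinates to $\{0,1\}$ in \cite[Lemma 3.3]{BD25}.

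Section \ref{sec:embedding} contains the whole proof of Theorem \ref{thm:embedding}. Section \ref{sec:extension} describes the torus as an extension of scalars of $S(\Sigma)$, and Section \ref{sec:reps} deduces Theorem \ref{thm:lift} and Corollary \ref{cor:unicity}. No result of \cite{DS} is assumed.

\section{Embedding the skein algebra into a localized quantum torus}\label{sec:embedding}

\subsection{Multicurves and colored graphs}\label{sec:prelim}

We recall some standard material. Vectors are compared coordinatewise, $k<m$ means that $k\le m$ and $k\ne m$, and $|k|$ is the vector $(|k_j|)_j$.

The skein algebra of a surface is free on the isotopy classes of multicurves without contractible components \cite{Prz99}. For such a multicurve $\gamma\subset\Sigma$, let $m(\gamma)$ be the vector of its geometric intersection numbers with the $\alpha_j$. Resolving crossings shows that a link meeting each $\alpha_j\times[0,1]$ in $m_j$ points is a combination of multicurves $\delta$ with $m(\delta)\le m$.

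By the Dehn--Thurston theorem \cite[\S1.2]{PH92}, the multicurves $\gamma_{m,t}$ of $\Sigma$ are parametrized by the pairs $(m,t)$ with $m\in\Lambda$, $m\ge0$, $t\in\Z^{n+b}$, and $t_j\ge0$ whenever $m_j=0$. Here $m=m(\gamma_{m,t})$. If $\Sigma$ is cut into pairs of pants and annuli around the $\alpha_j$, then $\gamma_{m,t}$ meets the pairs of pants in essential arcs which depend only on $m$. If $m_j=0$, it contains $t_j$ copies of $\alpha_j$. If $m_j>0$, raising $t_j$ by one twists the $j$-th annulus by $1/m_j$ of a turn. We count a turn as positive when it makes the strands right-handed helices around the edge of $\Gamma\subset H$.

Write $H=F\times[-1,1]$, where the oriented surface $F$ is a thickening of $\Gamma$, made of a hexagon for each vertex and a band for each edge. A \textit{side} of a hexagon or band will mean one that crosses $\Gamma$. A \textit{turnback} is an arc without crossings whose two ends lie on the same side. Modulo diagrams with a turnback, we have two rules.
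\begin{itemize}
\item[(K1)] A positive (resp.\ negative) braid crossing next to a side may be replaced by two parallel strands, at the cost of a factor $A$ (resp.\ $A^{-1}$).
\item[(K2)] A circle around $x$ parallel strands joining two sides may be erased, at the cost of a factor $-A^{2x+2}-A^{-2x-2}$.
\end{itemize}
The first is the Kauffman relation; for the second see \cite[Chapter 14]{Lic97}. About the Jones--Wenzl idempotents, this section uses only their defining properties: they equal the identity modulo turnbacks, and they annihilate turnbacks.

A coloring $c\in\N^{n+b}$ is \textit{admissible} if all the numbers $c_v+c_w-c_u$, for $(u,v,w)$ a vertex in any order, are even and nonnegative. There is then a unique diagram $\psi_c$ on $F$ with $c_j$ strands along the $j$-th band and without crossings, turnbacks or contractible loops. These diagrams, with idempotents at the colored points if $b>0$, form a basis of $S(H,\Q(A))$ by the basis theorem for $F$. Let $N_{<c}$ be the span of the $\psi_d$ with $d<c$. Inserting an idempotent in every band of $\psi_c$ gives the colored graph $\varphi_c$, and
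\begin{equation}\label{eq:phi}
\varphi_c\in\psi_c+N_{<c},\qquad \alpha_j\varphi_c=\lambda_j(A^c)\,\varphi_c .
\end{equation}
Here $f(A^c)$ is the value of $f$ at $Q_j=A^{c_j}$. Thus the $\varphi_c$ also form a basis, and the eigenvalue of $\alpha_j$ determines the color $c_j$.

A statement holds \textit{for large $c$} if it holds for all admissible $c$ for which the numbers $c_v+c_w-c_u$ exceed some constant. For $f\in\cR$, the value $f(A^c)$ is defined for large $c$. These values determine $f$, since the large colorings contain arbitrarily big cubes of $2\Z^{n+b}$. By an \textit{operator} we mean a linear map defined on the $\varphi_c$ for large $c$, and we identify operators which agree for large $c$. The formulas
$$f\varphi_c=f(A^c)\varphi_c,\qquad E^k\varphi_c=\varphi_{c+k}$$
realize $\bigoplus_{k\in\Lambda}E^k\cR$ faithfully as an algebra of operators. In a linear combination of operators, the coefficients from $\cR$ are always written on the right.

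\subsection{Definition and injectivity of $\sigma$}

We write $\doteq$ for equality up to a factor $\pm A^s$, where the sign and $s$ do not depend on the coloring. The next proposition is proved in Sections \ref{sec:annulus}--\ref{sec:proof}.

\begin{proposition}\label{prop:main}
As an operator, the multicurve $\gamma=\gamma_{m,t}$ is equal to
$$\sum_{k\in\Lambda,\ |k|\le m}E^kf_k^\gamma$$
for some $f_k^\gamma\in\cR$. Moreover
\begin{equation}\label{eq:top}
f_m^\gamma\doteq G_m\prod_{m_j>0}Q_j^{2t_j}\prod_{m_j=0}\lambda_j^{t_j},
\end{equation}
where $G_m$ depends only on $m$, and is a monomial times a product of factors $U(A^sQ_vQ_wQ_u^{-1})$ with $(u,v,w)$ a vertex.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
For $z\in S(\Sigma)$, let $\sigma(z)$ be the unique element of $\bigoplus_{k\in\Lambda}E^k\cR$ with $\sigma(z)\varphi_c=z\varphi_c$ for large $c$. It depends only on the action of $z$, and $\sigma(\alpha_j)=\lambda_j$ by \eqref{eq:phi}. As $\sigma(z')$ shifts colors by a bounded amount, we have $\sigma(z)\sigma(z')\varphi_c=zz'\varphi_c$ for large $c$. So $\sigma$ is a homomorphism.

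Let $z=\sum a_{m,t}\gamma_{m,t}\neq0$, and choose $m$ maximal such that some $a_{m,t}$ is nonzero. The coefficient of $E^m$ in $\sigma(z)$ is $\sum_ta_{m,t}f_m^{\gamma_{m,t}}$. Since $G_m\ne0$, the Laurent polynomials \eqref{eq:top} for distinct $t$ are linearly independent over $\Z[A^{\pm1}]$. Hence $\sigma(z)\neq0$.
\end{proof}

\subsection{Curve operators near a pants curve}\label{sec:annulus}

For an operator $X$, let $X_{j,s}$ be the part of $X$ which shifts the $j$-th color by $s$. That is, $X_{j,s}\varphi_c$ is the component of $X\varphi_c$ along the $\varphi_d$ with $d_j=c_j+s$. Note that $(Xf)_{j,s}=X_{j,s}f$ for $f\in\cR$. For $j\le n$, let $\cR_j\subset\cR$ be the ring obtained from $\Z[A^{\pm1},Q_j^{\pm2}]$ by inverting all the $U(A^sQ_j^2)$. The following lemma says that $|s|$ strands suffice to shift a color by $s$.

\begin{lemma}\label{lem:annulus}
Let $\gamma$ be a multicurve and $j\le n$. Then $\gamma_{j,s}=0$ if $|s|>m_j(\gamma)$. For every $s$, the operator $\gamma_{j,s}$ is an $\cR_j$-combination of multicurves $\delta$ with $m(\delta)\le m(\gamma)$ and $m_j(\delta)\le|s|$.
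\end{lemma}

\begin{proof}
We use induction on $\mu=m_j(\gamma)$. If $\mu=0$, then $\gamma$ commutes with $\alpha_j$, so $\gamma=\gamma_{j,0}$. Let $\mu>0$, and call an operator \textit{lower} if it is an $\cR_j$-combination of multicurves $\delta$ with $m(\delta)\le m(\gamma)$ and $m_j(\delta)<\mu$. It is enough to write $\gamma$ as the sum of a lower operator and of two operators which shift the $j$-th color by exactly $\mu$ and $-\mu$, and are $\cR_j$-combinations of multicurves with $m(\delta)\le m(\gamma)$.

Isotope $\gamma$ near $\alpha_j\times[0,1]$ so that it crosses a thin thickened annulus in $\mu$ horizontal strands, one above the other. Number them from the bottom. For $a\in\Z^\mu$, let $\gamma(a)$ be the link in which the $i$-th strand makes $a_i$ turns around the annulus at its own height. Define an $\cR_j$-linear map from the commutative ring $\cR_j[Y_1^{\pm1},\dots,Y_\mu^{\pm1}]$ to operators by
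$$\Phi(Y^af)=\gamma(a)f\qquad(f\in\cR_j).$$
Then $\Phi(1)=\gamma$, and all values of $\Phi$ are combinations of multicurves with $m(\delta)\le m(\gamma)$.

A copy of $\alpha_j$ placed just above the $i$-th strand crosses it once. By the Kauffman relation, inserting it multiplies the argument of $\Phi$ by $AY_i+A^{-1}Y_i^{-1}$. A copy just below that strand gives $A^{-1}Y_i+AY_i^{-1}$ instead. Now just below strand $i$ is the same as just above strand $i-1$. Below strand $1$, the curve $\alpha_j$ acts directly on $\varphi_c$, hence as $\lambda_j=AY_0+A^{-1}Y_0^{-1}$, where $Y_0=-AQ_j^2$. Therefore $\Phi$ factors through the quotient $C$ by the relations $A^{-1}Y_i+AY_i^{-1}=AY_{i-1}+A^{-1}Y_{i-1}^{-1}$, which we rewrite as
\begin{equation}\label{eq:JM}
(Y_i-A^2Y_{i-1})(Y_i-Y_{i-1}^{-1})=0\qquad(1\le i\le\mu).
\end{equation}
Placing $\alpha_j$ above all the strands gives
\begin{equation}\label{eq:above}
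\alpha_j\Phi(P)=\Phi\big((AY_\mu+A^{-1}Y_\mu^{-1})P\big)\qquad(P\in C).
\end{equation}

Solve the equations \eqref{eq:JM} in order. If $AY_{i-1}$ has the form $-(A^sQ_j^2)^{\pm1}$, then so do both possible values of $AY_i$, and the two roots differ by $A\,U(AY_{i-1})$, a unit of $\cR_j$. By the Chinese remainder theorem, $C$ is a product of $2^\mu$ copies of $\cR_j$, one for each sequence of choices of roots.

In exactly two factors we have $Y_i=A^2Y_{i-1}$ for all $i\ge2$. Let $\pi_\pm$ be their idempotents, labelled so that $AY_\mu=-A^{2\mu}(A^2Q_j^2)^{\pm1}$ there. By \eqref{eq:above},
$$\alpha_j\Phi(\pi_\pm)=\Phi(\pi_\pm)\big(-A^{2\pm2\mu}Q_j^2-A^{-2\mp2\mu}Q_j^{-2}\big),$$
so $\Phi(\pi_\pm)$ shifts the $j$-th color by exactly $\pm\mu$.

In every other factor, one of the elements $Y_i-A^2Y_{i-1}$ with $i\ge2$ is a unit. So $1-\pi_+-\pi_-$ lies in the ideal they generate, and it remains to see that $\Phi$ maps this ideal to lower operators. As braids in the thickened annulus, $Y_i=\beta\, Y_{i-1}\beta$, where $\beta$ is the positive crossing of strands $i-1$ and $i$. Smoothing the two copies of $\beta$ gives $A^2Y_{i-1}$ and three terms with a turnback. A link with such a turnback meets a parallel copy of $\alpha_j\times[0,1]$ in $\mu-2$ points, so it is lower.
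\end{proof}

\subsection{The highest term of a curve operator}\label{sec:leading}

\begin{lemma}\label{lem:leading}
Let $\Sigma$ be closed and $\gamma=\gamma_{m,t}$. There is a Laurent polynomial $L_\gamma$ of the form \eqref{eq:top} such that, for large $c$,
$$\gamma\varphi_c\in L_\gamma(A^c)\,\varphi_{c+m}+N_{<c+m}.$$
\end{lemma}

\begin{proof}
The pairs of pants of $\Sigma=\partial(F\times[-1,1])$ lie over the hexagons of $F$, and the annuli over the bands. Up to isotopy with sliding ends, an essential arc in a pair of pants is determined by the boundary circles containing its ends. It can therefore be put in one of two positions:
\begin{itemize}
\item a \textit{seam}, which follows $\partial F\times\{0\}$ from one side of the hexagon to another;
\item a \textit{hook}, which leaves a side $u$ along $\partial F$, passes over the edge $v$ on the left, then under the edge $w$ on the right, and returns to $u$ along $\partial F$.
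\end{itemize}
Place the arcs of $\gamma$ at distinct heights in $\Sigma\times[0,1]$, and move each one within its level to such a position. The motion of the ends is absorbed by the annuli, so that over a band with $m_j>0$ the strands of $\gamma$ and the edge of $\Gamma$ form a braid. We obtain a diagram of $\gamma\cup\Gamma$ on $F$. Replacing $\Gamma$ by $\psi_c$ gives $\gamma\psi_c$, up to a fixed power of $-A^3$ due to the framing.

This diagram meets each side of the $j$-th band in $c_j+m_j$ points. In particular $\gamma N_{<c}\subset N_{<c+m}$, so by \eqref{eq:phi} we may prove the lemma with $\psi$ in place of $\varphi$. A smoothing with a turnback in some band or hexagon lies in $N_{<c+m}$, and any other smoothing is a multiple of $\psi_{c+m}$. The coefficient of $\psi_{c+m}$ is thus a product of local factors, each computed modulo turnbacks.

\textit{Bands.} If $m_j=0$, the factor is $\lambda_j(A^c)^{t_j}$ by (K2). If $m_j>0$, it is $\doteq A^{h_jc_j}$ by (K1), where $h_j$ is the signed number of crossings of $\gamma$ with the edge in this band. Raising $t_j$ by one adds a total of one turn around the edge, hence adds $2$ to $h_j$.

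\textit{Hexagons.} Add the arcs one at a time, starting from the lowest. An existing turnback slides past the new arc. So at each step we may start from a diagram without crossings or turnbacks, whose colors $c'_u,c'_v,c'_w$ differ from $c_u,c_v,c_w$ by constants. A seam creates no crossing and contributes $1$. A hook at $u$ crosses the $c'_u$ strands ending on $u$ in a positive braid next to that side, which contributes $A^{c'_u}$. What is left is the clasp of Figure \ref{fig:clasp}, around the $x=(c'_v+c'_w-c'_u)/2$ strands from $v$ to $w$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.6,thick]
\draw (1,-1)--(1,1.6) arc (0:180:1);
\foreach \y in {0,.6,1.2}{
  \draw[white,line width=5pt] (.6,\y)--(1.4,\y);
  \draw (-3,\y)--(3,\y);}
\draw[white,line width=5pt] (-1,-.4)--(-1,1.5);
\draw (-1,-1)--(-1,1.6);
\node at (0,-1.3) {$u$};
\node at (-3.6,.6) {$v$};
\node at (3.6,.6) {$w$};
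\end{tikzpicture}
\caption{The clasp, for $x=3$.}
\label{fig:clasp}
\end{figure}

Smooth the two crossings on the lowest horizontal strand. One of the four states has a turnback at $u$. The opposite state has weight $A^2$ and contains a circle around the other $x-1$ strands. The remaining two have weight $1$, and in each of them one strand makes a full negative turn around the other $x-1$ strands, next to $v$ or to $w$. By (K1) and (K2), the clasp contributes
$$A^2(-A^{2x}-A^{-2x})+2A^{-2(x-1)}=-A^2\,U(A^{2x}).$$
So the factor of a hook is $\doteq Q_u\,U(A^sQ_vQ_wQ_u^{-1})$ at $Q=A^c$, with $s$ independent of $c$ and $t$. Multiplying the local factors gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Suppose first that $\Sigma$ is closed, and let $J=\{j\mid m_j>0\}$. By Lemma \ref{lem:annulus}, $\gamma\varphi_c$ involves only vectors $\varphi_{c+k}$ with $|k|\le m$, and $k\in\Lambda$ because $c$ and $c+k$ are admissible. Fix such a $k$.

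Choose $q$ with $l=(2q,\dots,2q)\ge m$, and let $\Omega\subset\Sigma$ consist of $q$ parallel copies of $\partial F\times\{0\}$. Then $m(\Omega)\le l$ and $\Omega\psi_c=\psi_{c+l}$. Let $X$ be the part of $\Omega$ which shifts the $j$-th color by $2q$ for all $j\in J$. Let $Z$ be the part of $\gamma X$ which shifts the $j$-th color by $2q+k_j$ for all $j\in J$. We compute the coefficient of $\varphi_{c+l+k}$ in $Z\varphi_c$ in two ways.

First, $X\varphi_c$ is $\varphi_{c+l}$ plus terms whose colors differ from $c+l$ outside $J$. Since $\gamma$ does not change the colors outside $J$, the coefficient in question is that of $\varphi_{c+l+k}$ in $\gamma\varphi_{c+l}$.

Second, let $\cR_J$ be the $\Z[A^{\pm1}]$-algebra generated by the $\cR_j$ with $j\in J$. Applying Lemma \ref{lem:annulus} for each $j\in J$ in turn shows that $X$ is an $\cR_J$-combination of multicurves $\delta$ with $m(\delta)\le l$. Hence $\gamma X$ is an $\cR_J$-combination of multicurves with $m_i(\delta)\le 2q$ for $i\notin J$. Apply the lemma again. As $2q+k_j\ge0$, we get
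$$Z=\sum_{m(\delta)\le l+k}\delta\,g_\delta,\qquad g_\delta\in\cR_J,$$
a finite sum. By Lemma \ref{lem:leading}, only the terms with $m(\delta)=l+k$ reach $\varphi_{c+l+k}$, and each does so with coefficient $(L_\delta g_\delta)(A^c)$.

Comparing the two answers, the coefficient of $\varphi_{c+k}$ in $\gamma\varphi_c$ is $f_k^\gamma(A^c)$ for large $c$, where
\begin{equation}\label{eq:coeff}
f_k^\gamma=\Big(\sum_{m(\delta)=l+k}L_\delta\,g_\delta\Big)^{(-l)}\in\cR .
\end{equation}
Lemma \ref{lem:leading} gives $f_m^\gamma=L_\gamma$, which finishes the closed case. Observe that the denominators in \eqref{eq:coeff} involve only the $Q_j$ with $m_j>0$.

If $\Sigma$ has boundary, double $H$ along the caps. The new handlebody is bounded by the double of $\Sigma$, which carries the doubled pants decomposition. Let $c'$ be a coloring of the mirror half which agrees with $c$ at the caps. Gluing in the corresponding colored graph sends $\varphi_c$ to $\varphi_{(c,c')}$ and commutes with $\gamma$. So $\gamma$ has the same coefficients on $\varphi_c$ as on $\varphi_{(c,c')}$, and for large $c$ we may take $c'=c$ and use the closed case. The functions \eqref{eq:coeff} for the double have denominators only in $Q_1,\dots,Q_n$. They do not involve the new variables, since their values are independent of $c'$. Hence they belong to the ring $\cR$ of $\Sigma$, and \eqref{eq:top} is inherited from the double. \qed

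\section{The localized quantum torus as an extension of scalars}\label{sec:extension}

Let $\cK$ be obtained from $\cR$ by inverting $U(A^sQ_u^{\pm1}Q_v^{\pm1}Q_w^{\pm1})$ for all $s\in\Z$, all vertices $(u,v,w)$ and all signs. The multiplication rule of $\cA(\cP)$ makes $\cA_\cK=\bigoplus_{k\in\Lambda}E^k\cK$ an algebra. Let $\cB=\Z[A^{\pm1}][\alpha_1,\dots,\alpha_{n+b}]\subset S(\Sigma)$, acting on $\cK$ through $\alpha_j\mapsto\lambda_j$. The following statement refines \cite[Proposition 1.2]{DS}.

\begin{proposition}\label{prop:tensor}
The map
$$\Theta:S(\Sigma)\otimes_\cB\cK\longrightarrow\cA_\cK,\qquad z\otimes f\longmapsto\sigma(z)f,$$
is bijective. For $k\in\Lambda$, the element $E^k$ is a $\cK$-combination of the $\sigma(\delta)$ with $m(\delta)\le|k|$.
\end{proposition}

We need to know one more coefficient. This is the only point at which we quote a formula from recoupling theory.

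\begin{lemma}\label{lem:units}
For $\gamma=\gamma_{m,0}$, both $f_m^\gamma$ and $f_{-m}^\gamma$ are units of $\cK$.
\end{lemma}

\begin{proof}
For $f_m^\gamma$ this is \eqref{eq:top}. Suppose that $\Sigma$ is closed. Gluing $H$ to its mirror image along $\Sigma$ gives a connected sum of copies of $S^1\times S^2$, whose skein module over $\Q(A)$ has the empty link as a basis \cite{HP95,Prz00}. This defines a pairing on $S(H,\Q(A))$, sesquilinear for $\bar A=A^{-1}$, for which multicurves on $\Sigma$ are self-adjoint. The $\varphi_c$ are orthogonal, and $\nu(c)=\langle\varphi_c,\varphi_c\rangle$ is the product of the theta graphs at the vertices divided by the product of the colored unknots at the edges. This is the usual computation of \cite[Theorem 4.11]{BHMV}: only the color $0$ can cross the sphere obtained by doubling the disk bounded by $\alpha_j$. The evaluation of theta graphs \cite{MV94} gives
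$$\nu(c)=\prod_j\frac1{[c_j+1]}\prod_{\text{vertices}}\frac{[x+y+z+1]!\,[x]!\,[y]!\,[z]!}{[x+y]!\,[y+z]!\,[z+x]!},\qquad[i]=\frac{U(A^{2i})}{U(A^2)},$$
where $x+y$, $y+z$, $z+x$ are the colors at the vertex. In $\nu(c+m)/\nu(c)$ the powers of $U(A^2)$ cancel, and what remains is the value at $Q=A^c$ of a unit of $\cK$. Self-adjointness reads
$$f_m^\gamma(A^c)\,\nu(c+m)=\overline{f_{-m}^\gamma(A^{c+m})}\,\nu(c).$$
The ring $\cK$ is stable under shifts and under inverting $A$ and all the $Q_j$, so $f_{-m}^\gamma$ is a unit. If $\Sigma$ has boundary, argue in its double. Only the vertices of $\Gamma$ and the edges $j\le n$ contribute to $\nu(c+m)/\nu(c)$, so the conclusion is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tensor}]
By Lemma \ref{lem:annulus}, applied for $j=1,\dots,n$,
\begin{equation}\label{eq:graded}
E^kf_k^\gamma\in\sum_{m(\delta)\le|k|}\sigma(\delta)\cR\qquad\text{for all $\gamma$ and $k$.}
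\end{equation}
So the image of $\Theta$ is spanned by elements of the form $E^kf$. It is therefore stable under left multiplication by $\cK$, as well as by $\sigma(S(\Sigma))$, and hence is a subalgebra. By Lemma \ref{lem:units} it contains $E^{\pm m}$ for all $m\ge0$ in $\Lambda$. These $m$ generate $\Lambda$, so $\Theta$ is onto. Write $E^k=\sum\sigma(\gamma)g_\gamma$ and keep the terms in $E^k$; then \eqref{eq:graded} gives the second assertion.

Let $M_{\le m}$ and $M_{<m}$ be the $\cK$-spans of the $\delta\otimes1$ with $m(\delta)\le m$ and $m(\delta)<m$. We have just seen that $\Theta$ maps $M_{\le m}$ onto the free module with basis $\{E^k \mid k\in\Lambda,\ |k|\le m\}$. Let $e_j$ be the $j$-th unit vector. If $m_j=0$, then $\gamma_{m,t+e_j}\otimes1=\gamma_{m,t}\otimes\lambda_j$. If $m_j>0$, every smoothing of the $m_j$ crossings of $\gamma_{m,t}\alpha_j$ has a turnback except the two uniform ones, whence
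\begin{equation}\label{eq:twist}
\gamma_{m,t}\otimes\lambda_j\equiv\gamma_{m,t+e_j}\otimes A^{-m_j}+\gamma_{m,t-e_j}\otimes A^{m_j}\pmod{M_{<m}}.
\end{equation}
Thus $M_{\le m}/M_{<m}$ is generated by the $\gamma_{m,t}\otimes1$ with $t_j=0$ when $m_j=0$ and $t_j\in\{0,1\}$ otherwise. There are as many of these as there are $k$ with $|k|=m$. By induction, $M_{\le m}$ has a generating set whose size is the rank of the free module $\Theta(M_{\le m})$. Over a commutative ring the image of such a set is a basis, so $\Theta$ is injective on every $M_{\le m}$.
\end{proof}

\section{Representations at roots of unity}\label{sec:reps}

From now on $b\le1$, the surface $F$ is planar, and $\rho$ is as in Theorem \ref{thm:lift}. Let $\cK^0\subset\cK$ be the ring fixed by the sign changes which define $\cR^0$.

\subsection{Action of the coefficients}

\begin{lemma}\label{lem:parity}
We have $\sigma(S(\Sigma))\subset\cA^0$, and every element of $\cA^0$ is a $\cK^0$-combination of elements of $\sigma(S(\Sigma))$.
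\end{lemma}

\begin{proof}
The double of $F$ along its single boundary edge is planar, so for the first claim we may assume $b=0$. Let $\kappa_j$ be the number of crossings of a multicurve $\delta$ with the $j$-th edge of $\Gamma$, in the diagram used for Lemma \ref{lem:leading}. The local factors found there show that $L_\delta$ is $\prod_j Q_j^{\kappa_j}$ times a Laurent polynomial in $A$ and the $Q_j^2$. For $k\in\Lambda$, the edges with $k_j$ odd form closed curves in the plane, which $\delta$ crosses an even number of times. So $\sum_j\kappa_jk_j$ is even, and $L_\delta\in\cR^0$. By \eqref{eq:coeff}, all the $f_k^\gamma$ lie in $\cR^0$.

All the elements inverted in $\cK$ are fixed by the sign changes. Discarding the non-invariant monomials of a numerator is therefore a $\cK^0$-linear projection $\cK\to\cK^0$. Applying it to the coefficients of an identity $E^k=\sum\sigma(\gamma)g_\gamma$ replaces each $g_\gamma$ by an element of $\cK^0$.
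\end{proof}

For $j\le n$, choose $x_j\in\C^*$ with $x_j^{2p}+x_j^{-2p}=\Tr r(\alpha_j)$. If $b=1$, the boundary curve is central and acts by a scalar; choose $x_{n+1}$ so that this scalar is $-\xi^2x_{n+1}^2-\xi^{-2}x_{n+1}^{-2}$. Applying $T_p$ shows that the trace formula holds for $j=n+1$ too.

For $j\le n$, the polynomial $T_p+\Tr r(\alpha_j)$ annihilates $\rho(\alpha_j)$. Its roots are the numbers $-\xi^{2s_j+2}x_j^2-\xi^{-2s_j-2}x_j^{-2}$ with $s_j\in\Z/p$, and they are distinct because $x_j^{4p}\neq1$ by \eqref{eq:G2}. Hence $V$ is the direct sum of the joint eigenspaces $V_s$, for $s\in(\Z/p)^n$. Since $(-\xi)^p=1$, we can let $A$ act by $\xi$ and $Q_j$ act on $V_s$ by $(-\xi)^{s_j}x_j$, with $s_{n+1}=0$. Then $\lambda_j$ acts as $\rho(\alpha_j)$.

This action extends to $\cK$. Indeed $U(A^iQ_j^2)$ is invertible whenever $x_j^{4p}\ne1$. If some $U(A^iQ_u^{\pm1}Q_v^{\pm1}Q_w^{\pm1})$ were not invertible, the three numbers $y_j=x_j^{\pm2p}$, with the same signs, would have product $1$. This gives $\prod(y_j+y_j^{-1})=2+\sum(y_j^2+y_j^{-2})$, contrary to \eqref{eq:G1}. We write $f_V$ for the action of $f\in\cK$ on $V$.

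\subsection{Proof of Theorem \ref{thm:lift}}

By Proposition \ref{prop:tensor}, the formula
$$\rt(\sigma(z)f)=\rho(z)f_V$$
defines an additive map $\rt:\cA_\cK\to\End(V)$. It satisfies $\rt\circ\sigma=\rho$ and $\rt(\sigma(z)yf)=\rho(z)\rt(y)f_V$ for all $y\in\cA_\cK$. Applied to $\sigma(\alpha_j)E^k=E^k\lambda_j^{(k)}$, the last identity gives
\begin{equation}\label{eq:shift}
\rt(E^k)V_s\subset V_{s+k}.
\end{equation}
Thus moving $f_V$ from the left of $\rt(E^k)$ to its right substitutes $(-A)^{k_j}Q_j$ for $Q_j$ in $f$. For $f\in\cK^0$ the signs have no effect, so $f_V\rt(E^k)=\rt(E^kf^{(k)})=\rt(fE^k)$. Consequently
$$\rt(\sigma(z)f\,y)=\rho(z)f_V\,\rt(y)=\rt(\sigma(z)f)\,\rt(y)\qquad(f\in\cK^0,\ y\in\cA_\cK).$$
By Lemma \ref{lem:parity}, the map $\rt$ is multiplicative on $\cA^0$. It sends $A$ to $\xi$, so it gives the required representation of $\cA^0_\xi$. \qed

\subsection{Recovering a representation from its classical shadow}

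We now set $A=\xi$. For a multicurve $\gamma$, let $T_p(\gamma)$ be the product of the $T_p(\gamma_i)$ over its components. It is central, and acts on $V$ by a scalar which depends only on $r$.

\begin{lemma}\label{lem:center}
For $k\in\Lambda$, the element $E^{pk}$ is a $\cK_\xi$-combination of the $\sigma(T_p(\gamma))$.
\end{lemma}

\begin{proof}
We use induction on $m=|k|$, and first work modulo the span of the $E^{k'}$ with $|k'|<pm$. By Proposition \ref{prop:tensor}, $E^{pk}$ is a combination of the $\sigma(\gamma_{pm,t})$, where $t_j=0$ whenever $m_j=0$. In each remaining variable $t_j$, these satisfy the linear recurrence \eqref{eq:twist}, whose characteristic roots are $-\xi^{pm_j}(\xi^2Q_j^2)^{\pm1}$. The $p$-th powers of these roots differ by
$$\pm U(Q_j^{2p})=\pm\prod_{i=0}^{p-1}U(\xi^iQ_j^2),$$
which is a unit. So any two terms of the sequence at distance $p$ generate all the others. Raising $t_j$ by one in $\gamma=\gamma_{m,t}$ raises the $j$-th twist coordinate of the parallel multicurve $\gamma^p$ by $p$. Hence $E^{pk}$ is congruent to a combination of the $\sigma(\gamma^p)$, where $m(\gamma)=m$ and $\gamma$ has no component in $\cP$. For such $\gamma$ we have $\sigma(\gamma^p)\equiv\sigma(T_p(\gamma))$, as $T_p$ is monic of degree $p$. Therefore
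$$E^{pk}-\sum_\gamma\sigma(T_p(\gamma))g_\gamma=\sum_{k'\in\Lambda,\ |k'|<pm}E^{k'}h_{k'}$$
for some $g_\gamma,h_{k'}\in\cK_\xi$. The left side commutes with every $\lambda_j=\sigma(\alpha_j)$. Since $\cK_\xi$ is a domain, $h_{k'}\ne0$ forces $\lambda_j^{(k')}=\lambda_j$ for all $j$, that is, $k'\in\Lambda\cap p\Z^n=p\Lambda$. The induction hypothesis applies to these terms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unicity}]
The $x_j$ can be chosen in terms of $r$ and the boundary scalar alone. By Lemma \ref{lem:center}, each $\rt(E^{pk})$ then acts on $V_0$ by a scalar which depends only on the same data.

As $2\Z^n\subset\Lambda$ and $p$ is odd, we have $\Lambda/p\Lambda=(\Z/p)^n$. By \eqref{eq:shift}, the invertible maps $\rt(E^k)$ permute the $V_s$ transitively, so there is a nonzero $v\in V_0$. Let $k$ run over a fixed set of representatives of $\Lambda/p\Lambda$. The $p^n$ vectors $\rt(E^k)v$ are nonzero and lie in distinct eigenspaces. Their span is stable under $\cA^0_\xi$, hence under $\rho$, so they form a basis of $V$. In this basis the matrices of $\rt$ on $\cA^0_\xi$, and so those of $\rho$, depend only on the $x_j$ and on the scalars above.
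\end{proof}

\begin{thebibliography}{BHMV95}

\bibitem[BD25]{BD25} G.~Belletti and R.~Detcherry, \emph{An effective proof of finiteness for Kauffman bracket skein modules}, arXiv:2507.02589.

\bibitem[BHMV95]{BHMV} C.~Blanchet, N.~Habegger, G.~Masbaum and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem[BKL25]{BKL25} W.~Bloomquist, H.~Karuo and T.~L\^e, \emph{Degenerations of skein algebras and quantum traces}, Trans. Amer. Math. Soc. \textbf{378} (2025), 6049--6108.

\bibitem[BW11]{BW11} F.~Bonahon and H.~Wong, \emph{Quantum traces for representations of surface groups in $\mathrm{SL}_2(\C)$}, Geom. Topol. \textbf{15} (2011), 1569--1615.

\bibitem[BW16]{BW16} F.~Bonahon and H.~Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. \textbf{204} (2016), 195--243.

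\bibitem[Bul97]{Bul97} D.~Bullock, \emph{Rings of $\mathrm{SL}_2(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997), 521--542.

\bibitem[CM12]{CM12} L.~Charles and J.~March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $\mathrm{SU}(2)$}, Comment. Math. Helv. \textbf{87} (2012), 409--431.

\bibitem[Det16]{Det16} R.~Detcherry, \emph{Asymptotic formulae for curve operators in TQFT}, Geom. Topol. \textbf{20} (2016), 3057--3096.

\bibitem[DS22]{DS} R.~Detcherry and R.~Santharoubane, \emph{An embedding of skein algebras of surfaces into quantum tori from Dehn-Thurston coordinates}, arXiv:2205.03291.

\bibitem[FKL19]{FKL19} C.~Frohman, J.~Kania-Bartoszynska and T.~L\^e, \emph{Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. \textbf{215} (2019), 609--650.

\bibitem[HMR09]{HMR09} T.~Halverson, M.~Mazzocco and A.~Ram, \emph{Commuting families in Hecke and Temperley-Lieb algebras}, Nagoya Math. J. \textbf{195} (2009), 125--152.

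\bibitem[HP95]{HP95} J.~Hoste and J.~H.~Przytycki, \emph{The Kauffman bracket skein module of $S^1\times S^2$}, Math. Z. \textbf{220} (1995), 65--73.

\bibitem[Le21]{Le21} T.~T.~Q.~L\^e, \emph{Faithfullness of geometric action of skein algebras}, arXiv:2103.11532.

\bibitem[Lic97]{Lic97} W.~B.~R.~Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[MV94]{MV94} G.~Masbaum and P.~Vogel, \emph{$3$-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem[OV96]{OV96} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. \textbf{2} (1996), 581--605.

\bibitem[PH92]{PH92} R.~C.~Penner and J.~L.~Harer, \emph{Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem[Prz99]{Prz99} J.~H.~Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. \textbf{16} (1999), 45--66.

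\bibitem[Prz00]{Prz00} J.~H.~Przytycki, \emph{Kauffman bracket skein module of a connected sum of $3$-manifolds}, Manuscripta Math. \textbf{101} (2000), 199--207.

\bibitem[PS00]{PS00} J.~H.~Przytycki and A.~S.~Sikora, \emph{On skein algebras and $\mathrm{Sl}_2(\C)$-character varieties}, Topology \textbf{39} (2000), 115--148.

\bibitem[PS19]{PS19} J.~H.~Przytycki and A.~S.~Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1309--1332.

\end{thebibliography}

\end{document}
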